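\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage[margin=20mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ro}{r_{\mathrm{odd}}}
\newcommand{\ru}{r_{\mathrm{u}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Sharper bounds on the odd- and unique-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The odd-Ramsey number $\ro(G,H)$ is the least number of colours in an edge-colouring of $G$ under which each copy of $H$ has a colour class of odd size. Asking for a colour class of size one instead gives the unique-Ramsey number $\ru(G,H)$.

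We improve all three theorems of a recent paper of Das and Wu. First, for fixed $3\le s\le t$ with $t$ even, we prove $\ro(K_n,K_{s,t})=\Omega(n^{2/s})$, which was known only for even $s$. Second, for even $n$ and $0\le k\le c\sqrt n$, we show that the least value of $\ro(G,C_n)$ over $n$-vertex graphs of minimum degree at least $n/2+k$ is exactly $2k+2$. This gives the order of magnitude for every $k$. Third, we prove $\ru(K_n,C_n)\ge\lfloor n/2\rfloor-1$, which replaces the lower bound $n/4$ and is tight up to an additive error of $2$.
\end{abstract}

\section{Introduction}

\subsection{From counting colours to prescribing their multiplicities}

Ramsey's theorem can be read as saying that the number of colours needed to colour $E(K_n)$ without a monochromatic copy of a fixed graph $H$ grows with $n$. Erd\H{o}s and Gy\'arf\'as \cite{EG} studied the stronger demand that each copy of $H$ see a prescribed number of colours. Two more recent variants constrain how often the colours appear.

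The \textit{odd-Ramsey number} $\ro(G,H)$ is the least $r$ for which $E(G)$ has an $r$-colouring such that each copy of $H$ contains an odd number of edges of some colour. It originates in the work of Alon \cite{Alon} on graph-codes, where such colourings produce large families of graphs no two of which have symmetric difference isomorphic to $H$; see also Versteegen \cite{Ver}. The \textit{unique-Ramsey number} $\ru(G,H)$, considered by Yip \cite{Yip}, is defined in the same way, except that each copy of $H$ must contain exactly one edge of some colour. When $G=K_n$ we write $\ro(n,H)$ and $\ru(n,H)$.

\subsection{Previous work on complete bipartite graphs and Hamilton cycles}

For a fixed clique, Zhang \cite{Zhang} has just shown that the odd-Ramsey number is $n^{o(1)}$. Complete bipartite graphs behave differently. For fixed $2\le s\le t$ with $st$ even, results of Boyadzhiyska, Das, Lesgourgues, and Petrova \cite{BDLP1} and of Axenovich, F\"uredi, and Mubayi \cite{AFM} give, respectively, the two bounds in
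\begin{equation}\label{eq:oldKst}
(1+o(1))(n/t)^{1/\lceil s/2\rceil}\le \ro(n,K_{s,t})\le O\big(n^{(2s+2t-4)/(st)}\big).
\end{equation}
The exponent in the lower bound is $2/s$ for even $s$, but only $2/(s+1)$ for odd $s$. For odd $s\ge3$ and even $t\ge 8$, Das and Wu \cite[Theorem 1.3]{DW} used even covers of hypergraphs to obtain the exponent $\big(\frac s2+\frac1{2\lfloor t/8\rfloor}\big)^{-1}$.

For Hamilton cycles and even $n$, Boyadzhiyska, Das, Lesgourgues, and Petrova \cite{BDLP2} proved $\ro(n,C_n)=\Theta(\sqrt n)$. They also introduced the \textit{sparse odd-Ramsey number}
\[
\ro(n,d;C_n)=\min\{\ro(G,C_n): v(G)=n,\ \delta(G)\ge d\},
\]
and showed \cite[Theorem 1.1 and Proposition 1.2]{BDLP2} that for $0\le k<n/2$,
\begin{equation}\label{eq:upper}
\ro(n,n/2+k;C_n)\le\min\Big\{2k+2,\ \tfrac{3\sqrt2}{2}\sqrt n\Big\}.
\end{equation}
In the other direction, they obtained the lower bound $3$ for $k\ge4$. Das and Wu \cite[Theorem 1.4]{DW} extended this to $k\ge1$. They asked whether any constant $k$ forces four colours, whether $k=1$ already does, and how the function grows with $k$ \cite[Problems 5.2 and 5.3]{DW}.

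Finally, Das and Wu \cite[Theorem 1.5]{DW} proved $\ru(n,C_n)>n/4$. The upper bound
\begin{equation}\label{eq:upperU}
\ru(n,C_n)\le\lfloor n/2\rfloor+1
\end{equation}
comes from a colouring of Boyadzhiyska, Das, Lesgourgues, and Petrova. It is recorded in \cite[Proposition 1.2]{DW} for even $n$, but works for either parity. Fix a set $X=\{x_1,\dots,x_{\lfloor n/2\rfloor+1}\}$, give colour $i$ to the edges leaving $X$ at $x_i$, and give colour $1$ to all other edges. Any Hamilton cycle has a maximal segment in $X$ with two distinct ends. One of them is some $x_i$ with $i\ne1$, and colour $i$ then appears once.

\subsection{Our results}

Our first theorem removes the loss in the exponent for odd $s$ altogether, including the cases $t\in\{4,6\}$ not reached in \cite{DW}.

\begin{theorem}\label{thmKST}
Let $3\le s\le t$ be fixed integers with $t$ even. Then
\[
\ro(n,K_{s,t})\ge(1+o(1))\left(\frac{n^2}{(t-1)(t-2)}\right)^{1/s}.
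\]
\end{theorem}

For example, the exponent for $K_{3,4}$ rises from $1/2$ to $2/3$, and that for $K_{3,16}$ from $4/7$ to $2/3$.

Our second theorem shows that the bound $2k+2$ in \eqref{eq:upper} is the exact answer. By the other bound in \eqref{eq:upper}, the range of $k$ is best possible up to the value of $c$.

\begin{theorem}\label{thmDIRAC}
There is an absolute constant $c>0$ such that for all even $n\ge4$ and all integers $0\le k\le c\sqrt n$,
\[
\ro(n,n/2+k;C_n)=2k+2.
\]
Consequently, $\ro(n,n/2+k;C_n)=\Theta(\min\{k+1,\sqrt n\})$ uniformly for $0\le k<n/2$.
\end{theorem}

In particular, $\ro(n,n/2+1;C_n)=4$ for large even $n$. This answers \cite[Problem 5.2]{DW} for large $n$, and \cite[Problem 5.3]{DW} up to a constant factor.

Our third theorem, together with \eqref{eq:upperU}, leaves only three possible values for $\ru(n,C_n)$. It also applies to the Hamilton path $P_n$.

\begin{theorem}\label{thmUNIQ}
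For every integer $n\ge6$,
\[
\ru(n,C_n)\ge\lfloor n/2\rfloor-1\qquad\text{and}\qquad \ru(n,P_n)\ge\lfloor n/2\rfloor-1.
\]
\end{theorem}

\textbf{Notation.} All colourings are of edges, and an $r$-colouring takes values in $[r]$. A coloured graph is \textit{even-chromatic} if all its colour classes have even size. A \textit{cherry} is a path with two edges. A \textit{linear forest} is a vertex-disjoint union of paths, and a single vertex counts as a path.

\textbf{Organisation of the paper.} Sections \ref{sec2}, \ref{sec3} and \ref{sec4} are independent of each other, and contain the proofs of Theorems \ref{thmKST}, \ref{thmDIRAC} and \ref{thmUNIQ}. Section \ref{sec5} describes what remains open.

\section{Complete bipartite graphs}\label{sec2}

Like the lower bound in \eqref{eq:oldKst}, our proof is a double count in the style of K\H{o}v\'ari, S\'os and Tur\'an. The argument of \cite{BDLP1} pairs up the $s$ edges at each vertex of the larger side, so that one edge is left over when $s$ is odd. We pair up the vertices of the larger side instead, and the parity of $s$ becomes irrelevant.

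\begin{proof}[Proof of Theorem \ref{thmKST}]
Let $\chi$ be an $r$-colouring of $K_n$ with no even-chromatic $K_{s,t}$. We may assume $r\le n^{2/s}=o(n)$. Say that a vertex $x$ \textit{supports} a pair $\{y,y'\}$ of other vertices if $\chi(xy)=\chi(xy')$. For an $s$-set $S$, let $G_S$ be the graph on $V(K_n)\setminus S$ whose edges are the pairs supported by every vertex of $S$.

The vertices of a matching of size $t/2$ in $G_S$ would form an even-chromatic $K_{s,t}$ with $S$, so no such matching exists. Moreover, $G_S$ is a disjoint union of cliques. If these cliques have matching numbers $m_1,m_2,\dots$, then $\sum_i m_i\le t/2-1$, and so
\[
e(G_S)\le\sum_i m_i(2m_i+1)\le(t/2-1)(t-1)=\binom{t-1}2.
\]
By convexity, every vertex supports at least $r\binom{(n-1)/r}{2}=(1+o(1))n^2/(2r)$ pairs. Hence the number $\sigma(y,y')$ of vertices supporting $\{y,y'\}$ has average at least $(1+o(1))n/r$, which tends to infinity. Using convexity again,
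\[
\binom ns\binom{t-1}2\ge\sum_S e(G_S)=\sum_{\{y,y'\}}\binom{\sigma(y,y')}{s}\ge(1+o(1))\binom n2\frac{(n/r)^s}{s!}.
\]
This rearranges to $r^s\ge(1+o(1))n^2/((t-1)(t-2))$.
\end{proof}

\section{Sparse odd-Ramsey numbers}\label{sec3}

We divide the proof of Theorem \ref{thmDIRAC} according to the structure of the host graph. A digraph on $N$ vertices is a \textit{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ in-neighbours in $S$. A \textit{robust $(\nu,\tau)$-expander} is a graph satisfying the same condition with neighbours in place of in-neighbours. We use two known results.

\begin{theorem}\label{thm:tools}\leavevmode
\begin{enumerate}
\item \textup{(K\"uhn, Lapinskas, and Osthus \cite{KLO}; see \cite[Lemma 1.3.2]{CKLOT})} Given $\tau,\eps\in(0,1)$, let $\nu>0$ be sufficiently small, and then let $n$ be sufficiently large and even. Every $n$-vertex graph with minimum degree at least $n/2$ is a robust $(\nu,\tau)$-expander, or has a partition $A_0\sqcup B_0$ into equal parts with $e(A_0)\le\eps n^2$ or $e(A_0,B_0)\le\eps n^2$.
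\item \textup{(K\"uhn, Osthus, and Treglown \cite{KOT})} Let $\tau>0$ be sufficiently small, let $0<\nu\le\tau$, and then let $N$ be sufficiently large. Every robust $(\nu,\tau)$-outexpander on $N$ vertices with all in- and outdegrees at least $N/3$ has a directed Hamilton cycle.
\end{enumerate}
\end{theorem}

Set $\gamma=10^{-5}$ and $\eps=\gamma^3$. Choose, in this order, a sufficiently small $\tau>0$, a sufficiently small $\nu>0$ with $\nu\le\min\{\tau,\gamma/2\}$, and a sufficiently large $L$. Put $\eta=\nu/2$. All of these are absolute constants. Throughout this section,
\[
k\ge1,\qquad r=2k+1,\qquad n\ge Lr^2\text{ is even},
\]
and $G$ is an $n$-vertex graph with $\delta(G)\ge n/2+k$, equipped with an $r$-colouring $\chi$.

\begin{proposition}\label{prop:exp}
If $G$ is a robust $(\nu,\tau)$-expander, then it has an even-chromatic Hamilton cycle.
\end{proposition}

\begin{proposition}\label{prop:bip}
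If $V(G)=A_0\sqcup B_0$ with $|A_0|=|B_0|$ and $e(A_0)\le\eps n^2$, then $G$ has an even-chromatic Hamilton cycle.
\end{proposition}

\begin{proposition}\label{prop:cliques}
If $V(G)=A_0\sqcup B_0$ with $|A_0|=|B_0|$ and $e(A_0,B_0)\le\eps n^2$, then $G$ has an even-chromatic Hamilton cycle.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmDIRAC}]
Let $c=1/(3\sqrt L)$. All the upper bounds follow from \eqref{eq:upper}, and the lower bound for $k=0$ follows from Dirac's theorem. If $1\le k\le c\sqrt n$, then $n\ge L(2k+1)^2$, so Theorem \ref{thm:tools}(i) and the three propositions show that $2k+1$ colours never suffice. Finally, $\ro(n,n/2+k;C_n)$ is non-decreasing in $k$, so for $k>c\sqrt n$ it is at least $2\lfloor c\sqrt n\rfloor+2\ge2c\sqrt n$.
\end{proof}

The propositions share one main tool. After deleting $O(r)$ vertices, we find disjoint gadgets that change the colour parities by any vector of a certain subspace $W$, while modulo $W$ the colouring is described by labels on the vertices. These labels cancel along a Hamilton cycle.

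\subsection{Switches and vertex labels}

Identify the colours with the unit vectors of $\mathbb F_2^r$. For a function $f$ on edges and a graph or edge set $F$, write $f(F)$ for the sum of $f$ over the edges of $F$. Thus $F$ is even-chromatic exactly when $\chi(F)=0$. A vector is \textit{even} or \textit{odd} according to its number of ones.

A \textit{switch} is a pair $(P,P')$ of paths with the same two ends and the same set of at most $100$ vertices. Its \textit{base path} is $P$, and its \textit{value} is the even vector $\chi(P)+\chi(P')$. The switches that we build below are the parity-switchers of Christoph, Nenadov, and Petrova \cite{CNP}; related gadgets were applied to the present problem in \cite{BDLP2,DW}.

For a graph $H\subseteq G$ and a vertex set $Z$, let $W_H(Z)$ be the span of the values of all switches in $H-Z$. The next lemma adapts the alternating-tree argument of Haxell \cite{Hax} to linear independence. For general matroidal results of this kind, see Aharoni and Berger \cite{AB}.

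\begin{lemma}\label{lem:packing}
For every $H\subseteq G$ and $Z_0\subseteq V(H)$, there is a set $Z\supseteq Z_0$ with $|Z|\le|Z_0|+200r$ such that $H-Z$ contains vertex-disjoint switches whose values form a basis of $W_H(Z)$.
\end{lemma}

\begin{proof}
Choose $Z\supseteq Z_0$ minimising $|Z|+200\dim W_H(Z)$. Comparing with $Z_0$ gives the bound on $|Z|$. From now on all switches lie in $H-Z$, and $\langle M\rangle$ denotes the span of the values of a set $M$ of switches. A \textit{packing} is a set of vertex-disjoint switches with linearly independent values. Let $p$ be the largest size of a packing, and suppose for a contradiction that $p<\dim W_H(Z)$.

Given a packing $M$ of size $p$ and switches $S_1,\dots,S_t$, where $t\ge0$, let $M_i$ be the set of members of $M$ that meet $S_i$, and let $M_{<i}=\bigcup_{h<i}M_h$. Call the sequence a \textit{chain} for $M$ if, for every $i$,
\begin{enumerate}[label=(\alph*)]
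\item $S_i$ is disjoint from $S_1,\dots,S_{i-1}$ and from all members of $M_{<i}$, and
\item the value of $S_i$ is not in $\langle M\setminus M_{<i}\rangle$.
\end{enumerate}
By (a), the sets $M_i$ are pairwise disjoint and there are finitely many chains. Choose $M$ and a chain for it so that $(|M_1|,\dots,|M_t|,\infty)$ is lexicographically least. In particular, the chain cannot be extended.

We claim that no $M_i$ is empty. Suppose $M_i=\emptyset$. By the maximality of $p$, the value of $S_i$ is the sum of the values of some members of $M$. By (b), one of these members, $S$ say, lies in some $M_h$ with $h<i$. Choose it with $h$ least. Then $M'=(M\setminus\{S\})\cup\{S_i\}$ is a packing of size $p$, and $\langle M'\setminus M_{<g}\rangle\subseteq\langle M\setminus M_{<g}\rangle$ for every $g\le h$. As $S_i$ misses $S_1,\dots,S_h$, the sequence $S_1,\dots,S_h$ is a chain for $M'$, with associated sets $M_1,\dots,M_{h-1},M_h\setminus\{S\}$. This contradicts lexicographic minimality and proves the claim.

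Hence $q=\sum_i|M_i|\ge t$. Let $Z'$ consist of the vertices of all the $S_i$ and of all members of the $M_i$, so $|Z'|\le200q$. Since the chain cannot be extended, every switch avoiding $Z'$ has its value in $\langle M\setminus M_{<t+1}\rangle$, a space of dimension $p-q$. Therefore
\[
|Z\cup Z'|+200\dim W_H(Z\cup Z')\le|Z|+200p<|Z|+200\dim W_H(Z),
\]
contradicting the choice of $Z$.
\end{proof}

Call a spanning subgraph $H$ of $G$ \textit{stable} if $\delta(H)\ge2\eta n$ and the following holds for every component $J$ of $H$ and every set $X$ of at most $\eta n$ vertices: the graph $J-X$ is connected, has diameter at most $5$, and is bipartite only if $J$ is.

\begin{lemma}\label{lem:labels}
Let $H\subseteq G$ be stable, and let $Z_0$ be a set of at most $8r$ vertices. Then there are a set $Z\supseteq Z_0$, a subspace $W$ of even vectors, an even vector $\phi(v)$ for each vertex $v$, an odd vector $\kappa_J$ for each component $J$ of $H$, and a linear forest $F_0\subseteq H$ on at most $800r$ vertices, with the following properties. Here $\equiv$ denotes congruence modulo $W$, and
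\[
\psi(xy)=\chi(xy)+\phi(x)+\phi(y)\qquad\text{for }xy\in E(G).
\]
\begin{enumerate}
\item The components of $F_0$ are one cherry centred at each vertex of $Z$, and the base paths of a family of switches whose values span $W$.
\item If an edge $e$ of a component $J$ avoids $Z$ or lies in $F_0$, then $\psi(e)\equiv\kappa_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Z$ and at most $r$ disjoint switches from Lemma \ref{lem:packing}, and set $W=W_H(Z)$. Then $|Z|\le208r$. Since $L$ is large, $\eta n\ge1000r$ and $\eta^2n>r^2$. Fix a component $J$ of $H$.

First, every even cycle $O=v_0v_1\dots v_{2\ell-1}v_0$ in $J-Z$ of length at most $30$ has $\chi(O)\equiv0$. Indeed, for $i=1,\dots,\ell-1$ in turn, stability lets us join $v_i$ to $v_{2\ell-i}$ by a path of length at most $5$ whose interior avoids $Z$, $O$ and the earlier paths. Adding either perfect matching of $O$ to these paths produces a single path from $v_0$ to $v_\ell$. We obtain a switch in $H-Z$ with at most $30+14\cdot4\le100$ vertices and value $\chi(O)$.

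Second, any two odd cycles $O_1,O_2$ in $J-Z$ of length at most $11$ have $\chi(O_1)\equiv\chi(O_2)$. If they are disjoint, join them by two disjoint paths of length at most $5$ whose interiors avoid $Z$ and both cycles. The ends of these paths cut each $O_i$ into an odd arc and an even arc. The four arcs can therefore be paired so that each pair forms, with the two paths, an even cycle of length at most $30$. The symmetric difference of these even cycles is $O_1\cup O_2$, and the previous paragraph applies. If $O_1$ and $O_2$ meet, we compare both with a third odd cycle of length at most $11$ avoiding $Z$, $O_1$ and $O_2$. One exists by stability, as a non-bipartite graph of diameter at most $5$ has an odd cycle of length at most $11$.

If $J$ is not bipartite, let $\kappa_J=\chi(O)$ for an odd cycle $O$ of length at most $11$ in $J-Z$. Otherwise let $\kappa_J$ be any odd vector. In both cases, $\chi(e)+\kappa_J$ sums to zero modulo $W$ around every cycle of length at most $11$ in $J-Z$. Take a breadth-first spanning tree of $J-Z$, and let $\phi(v)$ be the sum of the even vectors $\chi(e)+\kappa_J$ along the tree path from the root to $v$. Every edge outside the tree closes a cycle of length at most $11$ with it. Hence $\psi(e)\equiv\kappa_J$ for all edges $e$ of $J-Z$.

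Having done this for every component, we treat the vertices $z\in Z$ one at a time. The set $Z$, the switches and the earlier cherries occupy at most $3|Z|+100r\le800r$ vertices, so $z$ has at least $\eta n$ other neighbours in $H$. Each of these has at least $\eta n$ neighbours in $H-Z$. Thus some $v\notin Z$ is adjacent in $H$ to at least $\eta^2n>r^2$ of them, and two of those, $a$ and $a'$, satisfy $\chi(za)=\chi(za')$ and $\chi(va)=\chi(va')$. As $\psi(va)\equiv\psi(va')$, we have $\phi(a)\equiv\phi(a')$. Choose the cherry $aza'$ and set $\phi(z)=\chi(za)+\phi(a)+\kappa_J$, where $J$ is the component containing $z$. This vector is even, and $\psi(za)\equiv\psi(za')\equiv\kappa_J$. The cherries and the base paths form $F_0$.
\end{proof}

\begin{observation}\label{obs:finish}
In the setting of Lemma \ref{lem:labels}, suppose a Hamilton cycle $\Gamma$ of $G$ contains all the base paths in $F_0$ and has $\psi(\Gamma)\equiv0$. Then $G$ has an even-chromatic Hamilton cycle. Indeed, each label $\phi(v)$ is counted twice in $\psi(\Gamma)$, so $\chi(\Gamma)=\psi(\Gamma)\in W$. Write this vector as a sum of values of the chosen switches, and replace $P$ by $P'$ for each switch $(P,P')$ in the sum.
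\end{observation}

\subsection{Proof of Proposition \ref{prop:exp}}

We first check that $G$ itself is stable. Let $|X|\le\eta n$. If $G-X$ is disconnected, let $S$ be the vertex set of a smallest component. If it is bipartite, let $S$ be the larger class. In either case the minimum degree gives $n/3\le|S|\le n/2$, and at most $|S|+|X|$ vertices have a neighbour in $S$. This contradicts expansion. So $G-X$ is connected and not bipartite. Its diameter is at most $5$, since otherwise three of its vertices would have disjoint neighbourhoods in $G-X$, each of size more than $n/3$.

Apply Lemma \ref{lem:labels} with $H=G$ and $Z_0=\emptyset$, noting that $v(F_0)\le\nu n/10$. Orient each path of $F_0$, and view every other vertex as a trivial path. Let $D$ be the digraph whose vertices are these paths, with an arc from $P$ to $Q\ne P$ if the last vertex of $P$ is adjacent to the first vertex of $Q$. It has $N\ge n-\nu n/10$ vertices, and all its in- and outdegrees are at least $N/3$.

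Let $S\subseteq V(D)$ with $2\tau N\le|S|\le(1-2\tau)N$. The trivial paths in $S$ form a set $S'\subseteq V(G)$ with $|S'|\ge|S|-\nu n/10$ and $\tau n\le|S'|\le(1-\tau)n$. So at least $|S|+4\nu n/5$ vertices outside $F_0$ have at least $\nu n$ neighbours in $S'$. Hence $D$ is a robust $(\nu/2,2\tau)$-outexpander, and Theorem \ref{thm:tools}(ii) yields a Hamilton cycle $\Gamma$ of $G$ containing $F_0$. Every edge of $\Gamma$ that meets $Z$ lies in $F_0$, so $\psi(\Gamma)\equiv n\kappa_G=0$. Observation \ref{obs:finish} completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:bip}}

The following routine lemma serves for both remaining cases.

\begin{lemma}\label{lem:close}
Let $V(G)=A\sqcup B$ with $|A|,|B|\ge n/3$. Let $K$ be either the complete bipartite graph with parts $A,B$ or its complement, and let $H=G\cap K$. Suppose $\delta(H)\ge\gamma n$ and $e(K)-e(H)\le34\eps n^2$.
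\begin{enumerate}
\item $H$ is stable, and its components have the same vertex sets as those of $K$.
\item Let $F\subseteq G$ be a linear forest with at most $\gamma n/4$ edges. If $K\cup F$ has a Hamilton cycle containing $F$, then so does $H\cup F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the edges of $K$ outside $H$ \textit{missing}, and call a vertex \textit{typical} if it lies in at most $\gamma n/4$ missing edges. At most $272\eps n/\gamma\le\gamma n/8$ vertices are atypical.

(i) Let $|X|\le\eta n\le\gamma n/4$. In $H-X$, every vertex has a typical neighbour, and any two typical vertices in the same part have a common neighbour. So vertices in the same part are at distance at most $4$. If $K$ is bipartite, it follows that vertices in different parts are at distance at most $5$. If not, each part contains a triangle of $H-X$.

(ii) Choose a Hamilton cycle $\Gamma$ with $F\subseteq\Gamma\subseteq K\cup F$ having the fewest missing edges and, subject to this, the fewest missing edges with two atypical ends. Suppose it has a missing edge $xy$, named so that $y$ is typical if either end is. Orient $\Gamma$ so that $y$ follows $x$. Choose $x'\in N_H(x)$ whose successor $y'$ satisfies the following: $y'\ne x$, $y'$ is typical, $x'y'\notin E(F)$, and, if $y$ is typical, $yy'$ is not missing. These conditions exclude at most $1+\gamma n/8+\gamma n/4+\gamma n/4<\gamma n$ choices.

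Since $yxx'y'$ is a path in $K$, we have $yy'\in E(K)$. Replacing $xy,x'y'$ by $xx',yy'$ gives another Hamilton cycle of $K\cup F$ containing $F$. If $y$ is typical, it has fewer missing edges. Otherwise it has no more missing edges, and fewer with two atypical ends. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bip}]
Summing degrees over $A_0$ shows that at most $2\eps n^2$ pairs between $A_0$ and $B_0$ are non-adjacent. So at most $16\eps n$ vertices have fewer than $n/4$ neighbours in the other part, and each has more than $n/4$ in its own. Move all of them to the other part simultaneously, and name the new parts so that $|A|\ge|B|$. Then, as long as $|A|>|B|$ and some vertex of $A$ has at least $2\gamma n$ neighbours in $A$, move such a vertex to $B$. This takes at most $16\eps n$ further moves.

Now $|A|=n/2+j$ and $|B|=n/2-j$ with $0\le j\le16\eps n$. Every vertex has at least $2\gamma n-32\eps n\ge\gamma n$ neighbours in the other part, and each move created at most $n$ non-adjacent pairs between the parts. So Lemma \ref{lem:close} applies with $K$ complete bipartite. Apply Lemma \ref{lem:labels} to the connected graph $H=G\cap K$ with $Z_0=\emptyset$.

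We shall greedily choose $j$ mutually vertex-disjoint pairs $\{e,e'\}$ of distinct edges in $G[A]-V(F_0)$, each with $\psi(e)\equiv\psi(e')$. The two edges of a pair may share a vertex. We may assume $j>0$, so all degrees in $G[A]$ lie between $k+j$ and $2\gamma n$. In particular, $e(A)\ge(k+j)n/4$. The forest $F_0$ and the earlier pairs cover at most $800r+4j\le2400(k+j)$ vertices, and these meet at most $4800\gamma(k+j)n\le(k+j)n/8$ edges of $G[A]$. Thus at least $kn/8$ edges are still available.

The ends of an available edge have at least $n/2-4\gamma n-|Z|\ge|B|/2$ common neighbours in $B\setminus Z$. So some $b\in B\setminus Z$ is adjacent to both ends of at least $kn/16>r^3$ available edges. For each such edge $xy$ we have $\psi(bx)\equiv\psi(by)$, and therefore
\[
\psi(xy)\equiv\psi(xy)+\psi(bx)+\psi(by)=\chi(xy)+\chi(bx)+\chi(by).
\]
The right-hand side takes at most $r^3$ values, which provides the next pair.

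Let $T$ be the set of the $2j$ chosen edges, so $\psi(T)\equiv0$. Let $F=F_0\cup T$, regarded as a spanning linear forest. It has at most $\gamma n/4$ edges. Counting an isolated vertex as two ends, $F$ has $2|A|-4j-e(F_0)$ ends in $A$ and $2|B|-e(F_0)$ ends in $B$. These numbers are equal, so as many paths have both ends in $A$ as have both ends in $B$, and there are paths of both kinds. Arrange these alternately in a cyclic order. Insert all the remaining paths, each traversed from $B$ to $A$, directly after one path with both ends in $A$. This gives a Hamilton cycle of $K\cup F$ containing $F$.

By Lemma \ref{lem:close}(ii), there is a Hamilton cycle $\Gamma$ with $F\subseteq\Gamma\subseteq H\cup F$. Each of its edges outside $T$ is an edge of $H$ that avoids $Z$ or lies in $F_0$. Hence $\psi(\Gamma)\equiv\psi(T)+(n-2j)\kappa_H\equiv0$, and Observation \ref{obs:finish} applies.
\end{proof}

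\subsection{Proof of Proposition \ref{prop:cliques}}

This is the only case that needs the exact relation between $r$ and $k$. As $e(G)\ge n^2/4$, at most $\eps n^2$ pairs inside $A_0$ or $B_0$ are non-adjacent. At most $8\eps n$ vertices have more than $n/4$ neighbours in the other part. Move all of them there simultaneously, and call the new parts $A$ and $B$. Every vertex now has at least $n/4-8\eps n$ neighbours in its own part, and at most $9\eps n^2$ pairs inside the parts are non-adjacent. So Lemma \ref{lem:close} applies with $K$ the union of the cliques on $A$ and $B$, and $H=G[A]\cup G[B]$. Call the edges of $G$ between $A$ and $B$ \textit{crossing}.

\medskip\noindent\textbf{Step 1: Finding crossing edges.}
We claim that there are $r+1$ mutually vertex-disjoint pairs of crossing edges, each pair being a cherry or two disjoint edges. This is clear if there is a matching of $2r+2$ crossing edges. Otherwise, K\H{o}nig's theorem gives a set $X$ of at most $2r+1$ vertices meeting every crossing edge. Call $x\in X$ \textit{rich} if it sends at least $2r+2$ crossing edges to $V(G)\setminus X$.

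The other vertices of $X$ send at most $(2r+1)^2$ such edges in total. So there are $a\in A\setminus X$ and $b\in B\setminus X$ whose crossing edges all lead to rich vertices. The number of rich vertices is therefore at least
\[
\big(d_G(a)-|A|+1\big)+\big(d_G(b)-|B|+1\big)\ge2k+2=r+1.
\]
We can now greedily choose $r+1$ disjoint cherries of crossing edges, with rich centres and leaves outside $X$. This proves the claim.

Let $E_0$ be the set of the $2r+2$ edges in these pairs. Apply Lemma \ref{lem:labels} to $H$, with $Z_0$ the set of the at most $4r+4$ vertices covered by $E_0$. Write $\kappa_A,\kappa_B$ for the vectors of the two components, and put $\lambda=\kappa_A+\kappa_B$, an even vector.

\medskip\noindent\textbf{Step 2: Choosing which crossing edges to use.}
View the subsets of $E_0$ as vectors in $\mathbb F_2^{2r+2}$. The unions of our pairs form a subspace $\cD$ of dimension $r+1$. We shall find $T\subseteq E_0$ such that
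\begin{equation}\label{eq:T}
T\notin\cD,\qquad|T|\text{ is even},\qquad\psi(T)\equiv(|A|-|T|/2)\lambda.
\end{equation}
Consider the subspace $\cC=\{T\subseteq E_0:\psi(T)\in W+\{0,\lambda\}\}$. Its members have even size, because every $\psi(e)$ is odd while all vectors of $W+\{0,\lambda\}$ are even. If $\lambda\in W$, then $\dim\cC\ge r+2$, and any $T\in\cC\setminus\cD$ satisfies \eqref{eq:T}.

Suppose $\lambda\notin W$. Then $\dim\cC\ge r+3$, and so $\dim\cC^\perp\le r-1$. Define a linear map $\ell:\cC\to\mathbb F_2$ by $\psi(T)\equiv\ell(T)\lambda$, and let $q(T)=\ell(T)+|T|/2\in\mathbb F_2$. Then $q(T)+q(T+T')=q(T')+|T\cap T'|$ in $\mathbb F_2$, so
\[
\Big(\sum_{T\in\cC}(-1)^{q(T)}\Big)^2=\sum_{T'\in\cC}(-1)^{q(T')}\sum_{T\in\cC}(-1)^{|T\cap T'|}\le|\cC^\perp|\,|\cC|\le\frac{|\cC|^2}{16}.
\]
Thus $q$ takes each of its two values at least $3|\cC|/8$ times. Since $|\cD|\le|\cC|/4$, some $T\in\cC\setminus\cD$ has $q(T)=|A|\bmod2$. This $T$ satisfies \eqref{eq:T}.

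\medskip\noindent\textbf{Step 3: Building the cycle.}
Start from $F_0\cup T$. At each $z\in Z$, delete as many edges of its cherry in $F_0$ as there are edges of $T$ at $z$. The result is a linear forest $F$, which we regard as spanning. It has at most $\gamma n/4$ edges, it contains all the base paths, and every vertex of $Z$ has degree two in it.

The paths of $F$ with ends in different parts correspond to the components of $T$ that are single edges. Their number is positive because $T\notin\cD$, and even because $|T|$ is even. Arrange them cyclically in alternating directions. Insert all paths with both ends in $A$ at one junction in $A$, and do the same for $B$. This gives a Hamilton cycle of $K\cup F$ containing $F$, so Lemma \ref{lem:close}(ii) gives a Hamilton cycle $\Gamma$ with $F\subseteq\Gamma\subseteq H\cup F$.

The crossing edges of $\Gamma$ are exactly those of $T$, so it has $|A|-|T|/2$ edges inside $A$ and $|B|-|T|/2$ inside $B$. Each of these avoids $Z$ or lies in $F_0$. As $|A|$ and $|B|$ have the same parity, \eqref{eq:T} gives
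\[
\psi(\Gamma)\equiv\psi(T)+(|A|-|T|/2)(\kappa_A+\kappa_B)\equiv0.
\]
Observation \ref{obs:finish} completes the proof.\qed

\section{Unique-Ramsey numbers}\label{sec4}

As in \cite{DW}, the plan is to fix a linear forest containing some colours twice, after which these colours may be used freely. The obstacle is an end of a path that sees too many of the other colours. Das and Wu remove such ends by exchanging monochromatic copies of $K_{1,3}$, at a cost of four vertices per colour. We keep their idea of an exchange, and their terms \textit{free}, \textit{unused} and \textit{dangerous}. However, we spend only two edges per colour, and we let different colours share vertices. To ensure that the exchanges terminate, we keep some of the paths fixed and measure danger against those paths only.

Fix an $r$-colouring $\chi$ of $K_n$ with $r\le n/2-2$. A spanning linear forest $F$ is \textit{paired} if every colour appears on exactly zero or two of its edges. The colours that appear are \textit{free}, and the others are \textit{unused}. A paired forest is \textit{optimal} if it has as many edges as possible and, subject to this, as many monochromatic cherries as possible. All optimal forests have the same number $u$ of unused colours, and the same number
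\[
m=n-2(r-u)\ge2u+4
\]
of paths. An \textit{end} is a vertex of degree at most one in $F$. A \textit{link} is an edge of $K_n$ joining ends of two different paths. A \textit{fork centred at $v$} is a pair of links $va,vb$ of the same unused colour, with $a$ and $b$ on different paths.

\begin{lemma}\label{lem:forks}
Let $F$ be optimal.
\begin{enumerate}
\item If two links of the same unused colour join different pairs of paths, then they form a fork, and its centre is not isolated in $F$.
\item If a colour has a fork centred at $v$, then its links form either a star centred at $v$, or a triangle through $v$ with no vertex isolated in $F$. In particular, every fork of this colour contains $v$.
\item If $va,vb$ is a fork, then the path containing $v$ starts with a monochromatic cherry $vwv'$, and $F-vw-wv'+va+vb$ is optimal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adding the two links creates no cycle, and by optimality it does not give a linear forest. So it creates a vertex of degree three, which must be a non-isolated end lying in both links.

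(ii) Let $va,vb$ be the fork, and let $e$ be a link of its colour that misses $v$. By (i), either $e$ contains $a$ or it joins the paths of $v$ and $a$. The same holds for $b$. Thus $e$ meets the paths of both $a$ and $b$. It therefore misses the path of $v$, and so $e=ab$. Hence the links form a star unless $ab$ has this colour. If it does, then each of $v,a,b$ is the centre of a fork, so none is isolated. Any link of this colour misses one of the three, and by the same argument it is the opposite side of the triangle.

(iii) By (i), $v$ lies in an edge $vw$ of $F$. Let $e$ be the other edge of $F$ with that colour. Then $F-vw-e+va+vb$ is a paired forest with as many edges as $F$, and it has the new monochromatic cherry $avb$. By optimality, $vw$ and $e$ must also form a cherry. Its centre is $w$, since $v$ is an end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUNIQ}]
We shall extend some optimal forest to a Hamilton cycle using only links of free colours. No colour appears exactly once on this cycle, nor on the Hamilton path obtained by deleting one of the added links. Taking $r=\lfloor n/2\rfloor-2$ then proves both bounds.

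\medskip\noindent\textbf{Step 1: Choosing the forest.}
Consider an optimal forest $F$ together with a set $\cR$ of $u+2$ of its paths. An end $v$ is \textit{dangerous} if there is a fork $va,vb$ with both $a$ and $b$ on paths of $\cR$. A path is \textit{dangerous} if it has a dangerous end. The pair $(F,\cR)$ is \textit{admissible} if no path of $\cR$ is dangerous.

Admissible pairs exist. Indeed, take any optimal forest, and for each colour that has a fork, set aside the path containing the centre of one such fork. At least $m-u\ge u+2$ paths remain, and by Lemma \ref{lem:forks}(ii) no fork has all three vertices on them.

Fix an admissible pair $(F,\cR)$ with the fewest vertices on dangerous paths. Let $\cP$ be the set of paths of $F$ outside $\cR$, so $|\cP|\ge u+2$. We claim the following.
\begin{itemize}
\item[$(*)$] If $v$ is dangerous and $va,vb$ is a fork with $a,b$ on paths $Q_a,Q_b\in\cP$, then exactly one of $Q_a,Q_b$ is dangerous.
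\end{itemize}
Let $Q\in\cP$ be the path containing $v$, and let $F'=F-vw-wv'+va+vb$ be the optimal forest from Lemma \ref{lem:forks}(iii). In $F'$, the paths $Q,Q_a,Q_b$ are replaced by $Q-\{v,w\}$, the isolated vertex $w$, and the joined path $Q_avQ_b$. The paths of $\cR$ are unchanged.

Let $z\ne v'$ be dangerous for $(F',\cR)$, as witnessed by a fork $zx,zx'$. Since $w$ is isolated in $F'$, Lemma \ref{lem:forks}(i) gives $z\ne w$, and so $z$ is an end of $F$. If the fork had colour $\chi(vw)$, then $F'+wv'+zx$ would be a paired forest with more edges than $F$. So its colour is unused in $F$, and $z$ was already dangerous for $(F,\cR)$.

Thus $v'$ is the only possible new dangerous end, and $(F',\cR)$ is admissible. If both or neither of $Q_a,Q_b$ were dangerous, then every vertex on a dangerous path of $F'$ would lie on a dangerous path of $F$. But $w$ lies on a dangerous path of $F$ and not of $F'$. This contradicts our choice of $(F,\cR)$, and proves $(*)$.

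From now on, ends, links, forks and dangerous ends or paths always refer to the fixed pair $(F,\cR)$. Give each path of $F$ two \textit{slots}, one at each end, so that an isolated vertex carries two. We add links of free colours one at a time, and each occupies one vacant slot at each of its two vertices. The components of the growing forest are the \textit{current paths}. Each has exactly two vacant slots, and we may join any two vacant slots on different current paths. We say that a colour \textit{blocks} a slot for $v$ if a link of that colour joins $v$ to the vertex carrying the slot.

\medskip\noindent\textbf{Step 2: Attaching the dangerous ends to $\cP$.}
Let $v_1,\dots,v_p$ be the dangerous ends. They lie on paths of $\cP$, and each carries one slot. Say that an unused colour \textit{belongs} to $v_i$ if it has a fork centred at $v_i$, and its links form either a star, or a triangle whose other two vertices are on paths of $\cR$. A colour belongs to at most one $v_i$. By Lemma \ref{lem:forks}(ii), the number $u_i$ of colours belonging to $v_i$ is positive. Order the ends so that $u_1\ge\dots\ge u_p$, and put $u_0=u-\sum_{i=1}^pu_i$.

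For $i=1,\dots,p$ in turn, we join $v_i$ by a link of a free colour to a vacant slot at a non-dangerous end of a path in $\cP$. To see that this is possible, we count the slots of $\cP$ that must be avoided.
\begin{enumerate}
\item There are $p$ slots at dangerous ends, $i-1$ other occupied slots, and the second vacant slot on the current path of $v_i$. These account for at most $p+i$ slots.
\item A colour belonging to $v_h$ with $h\ne i$ can block for $v_i$ only the slot at $v_h$, which we have counted.
\item Each of the $u_0$ unused colours belonging to no $v_h$ blocks at most two slots for $v_i$. Indeed, if it has no fork centred at $v_i$, then its links at $v_i$ all go to one path. Otherwise its links form a triangle of non-isolated vertices.
\item By $(*)$, a colour belonging to $v_i$ joins $v_i$ to at most one non-dangerous path and at most one dangerous path of $\cP$. There are at most $p-1$ dangerous paths not containing $v_i$, and each has at most one slot at a non-dangerous end. So these colours block at most $2u_i+\min\{u_i,p-1\}$ further slots.
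\end{enumerate}
The total is at most
\[
\beta_i=p+i+2u_0+2u_i+\min\{u_i,p-1\}.
\]
If $u_i=1$, then $u\ge u_0+p$ gives $\beta_i\le2p+2u_0+3\le2u+3$. If $u_i\ge2$, then our ordering gives $u\ge u_0+u_i+2(i-1)+(p-i)$, and so
\[
\beta_i\le2u_0+2u_i+2p+i-1\le2u+3-i.
\]
As $\cP$ has at least $2u+4$ slots, a suitable one exists. This step occupies no slot of $\cR$.

\medskip\noindent\textbf{Step 3: Attaching the remaining centres of forks to $\cR$.}
Call a fork \textit{active} if each of its three vertices has a vacant slot. The centre of a fork carries only one slot. By Lemma \ref{lem:forks}(ii), once that slot is occupied, no fork of the same colour is active.

While there is an active fork, we join its centre $z$ by a link of a free colour to a vacant slot of $\cR$. We must show that this is possible. By Step 2, $z$ is not dangerous. Suppose the earlier rounds of this step treated forks with centres $z_1,\dots,z_g$ and colours $c_1,\dots,c_g$. These colours are distinct, and $z$ is none of the $z_h$. We count the slots of $\cR$ that must be avoided.
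\begin{enumerate}
\item The current path of $z$ has two vacant slots.
\item Each unused colour other than $c_1,\dots,c_g$ joins $z$ to at most one path of $\cR$, since $z$ is not dangerous. So it blocks at most two slots.
\item For each $h\le g$, we must avoid the slot to which $z_h$ was joined, the slot at $z_h$, and the slots blocked by $c_h$. At most two of these are in $\cR$. This is clear unless a link of colour $c_h$ joins $z$ to some $y\ne z_h$. In that case the links of colour $c_h$ form the triangle $zz_hy$. Then $y$ carries one slot, and $z_h,y$ are not both on paths of $\cR$, as $z$ is not dangerous.
\end{enumerate}
The total is at most $2+2(u-g)+2g=2u+2$, while $\cR$ has $2u+4$ slots. So we can continue until no fork is active.

\medskip\noindent\textbf{Step 4: Closing the cycle.}
Assign to the link added at $v_i$ in Step 2 a colour belonging to $v_i$, and to each link added in Step 3 the colour of the fork it treated. A colour belonging to some $v_i$ has no active fork after Step 2, so all the assigned colours are distinct. We have therefore added at most $u$ links, and there are $m'\ge m-u\ge u+4$ current paths.

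Form an auxiliary graph on the current paths, in which two are adjacent if all edges between their endpoints have free colours. Each unused colour is responsible for at most one non-adjacent pair, since otherwise Lemma \ref{lem:forks}(i) would give an active fork. Hence any two non-adjacent vertices of the auxiliary graph have degree sum at least
\[
2(m'-1)-(u+1)\ge m'.
\]
By Ore's theorem \cite{Ore}, a graph on $m'\ge3$ vertices with this property is Hamiltonian. Joining the current paths in the resulting cyclic order gives a Hamilton cycle of $K_n$ that contains $F$ and uses only free colours.
\end{proof}

\section{Concluding remarks}\label{sec5}

Each of our theorems leaves a narrower form of the original question.

\medskip\noindent\textbf{The exponent for complete bipartite graphs}

For fixed $3\le s\le t$ with $st$ even, Theorem \ref{thmKST} and \eqref{eq:oldKst} place the exponent of $\ro(n,K_{s,t})$ between $\frac2s$ and $\frac2s+\frac{2s-4}{st}$, whatever the parity of $s$. We have not closed this gap for any such pair.

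\begin{problem}
Fix $s\ge3$. Is $\ro(n,K_{s,t})=n^{2/s+o(1)}$ for every sufficiently large even $t$?
\end{problem}

\noindent\textbf{The range of the formula $2k+2$}

The constant $c$ in Theorem \ref{thmDIRAC} depends on Theorem \ref{thm:tools} and is very small. In particular, for $k\ge1$ our proof says nothing about small $n$.

\begin{problem}
What is the largest $k=k(n)$ for which $\ro(n,n/2+k;C_n)=2k+2$?
\end{problem}

\noindent\textbf{The exact unique-Ramsey number of Hamilton cycles}

The proof of Theorem \ref{thmUNIQ} needs $u+2$ paths in each of $\cP$ and $\cR$. With $\lfloor n/2\rfloor$ colours, an optimal forest has only $2u$ or $2u+1$ paths, so matching \eqref{eq:upperU} requires a further idea.

\begin{problem}
Is $\ru(n,C_n)=\lfloor n/2\rfloor+1$ for all sufficiently large $n$?
\end{problem}

\end{document}
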